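\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Baff}{\mathbb{B}_{\mathrm{aff}}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cross}{\operatorname{Cross}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\title[Irreducible exotic sheaves on two-block Springer fibres]{Irreducible exotic sheaves on two-block Springer fibres: a short proof}
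\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anno and Nandakumar on the exotic $t$-structure for a nilpotent matrix of type $(m+n,n)$: the irreducible objects of the heart are indexed by crossingless matchings in an annulus, and their $\Ext$ spaces are found by counting loops. We construct the objects from one commutation rule between the cup functors and the rotation element of the affine braid group. We then deduce irreducibility and completeness of the list together, from the $\Ext$ formula and a d\'evissage. The proof needs no presentation of the tangle category, no theory of spherical functors, no earlier result on irreducible exotic sheaves, and no computation of a Grothendieck group.
\end{abstract}

\maketitle

\section{Introduction}

Let $e$ be a nilpotent element of a complex semisimple Lie algebra $\mathfrak g$. The part of the Springer resolution lying over a transverse slice at $e$ is a smooth variety containing the Springer fibre $\cB_e$. In \cite{Ri,BR}, Riche and Bezrukavnikov--Riche construct an action of the affine braid group on its derived category of coherent sheaves. In \cite{BM}, Bezrukavnikov and Mirkovi\'c use this action to define the exotic $t$-structure. In large positive characteristic, the irreducible objects of the heart supported on $\cB_e$ correspond to simple $\mathfrak g$-modules with $p$-character $e$, through the localization theorem of \cite{BMR}.

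When $e\in\mathfrak{sl}_N$ has two Jordan blocks, these objects are known explicitly. In \cite{An}, Anno treats blocks of equal size. In \cite{AN}, Anno and Nandakumar treat all two-block nilpotents, building on the tangle functors of Cautis and Kamnitzer \cite{CK}. Related $\Ext$ computations for sheaves on components of $\cB_e$ are due to Stroppel and Webster \cite{SW}. Dobrovolska, Nandakumar and Yang \cite{DNY} apply the classification to dimension formulae, and Cautis and Koppensteiner \cite{CKo} propose a generalization of it.

The proof in \cite{AN} has four stages. It builds a weak representation of the category of framed affine tangles, proves that the cup functors are $t$-exact, invokes a theorem from \cite[\S4.2]{BM} to see that they preserve irreducibility, and compares the resulting list with the rank of the Grothendieck group. Our proof uses only a small part of the first stage, which we prove directly, and omits the other three. We now describe it, section by section.

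\subsection{Two-block Springer fibres}
Fix $m\ge0$. For $n\ge0$ put $N=m+2n$, and let $z_n$ be the standard nilpotent of type $(m+n,n)$. Let $U_n$ be the preimage, under the Springer resolution, of the Mirkovi\'c--Vybornov slice at $z_n$. The category $\D_n$ is the bounded derived category of coherent sheaves on $U_n$ supported on $\cB_{z_n}$. In Section \ref{s:geom} we view the slice as a space of linear recurrences. This makes the relation between $U_n$ and $U_{n-1}$ immediate.

\subsection{Affine matchings}
Section \ref{s:match} concerns the set $\Cross(m,n)$ of crossingless matchings in an annulus, with $N$ labelled outer points and $m$ unlabelled inner points. Gluing $\beta$ to the mirror image of $\alpha$ gives a diagram $\check\alpha\circ\beta$ with $m$ points on each boundary circle. It is called good if each of its arcs joins the two circles. We write $\omega$ and $\omega_0$ for the numbers of its contractible and non-contractible loops.

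\subsection{Functors associated to cups, caps and rotation}
In Section \ref{s:fun} we define the cup functors $G_i:\D_{n-1}\to\D_n$ and the rotation $R:\D_n\to\D_n$, and prove $RG_{i+1}\simeq G_iR$. Since $R^N\simeq\id$ already holds in the braid group, a cup joining the points $N$ and $1$ needs no separate treatment. Applying cups and rotations to $\C\in\D_0$ gives an object $\Psi_\alpha$ for each matching $\alpha$.

\subsection{The exotic $t$-structure on $\D_n$}
Let $\D_n^0$ be the heart of the exotic $t$-structure. Put $\Lambda=\C[1]\oplus\C[-1]$, and let $\Lambda_0$ be $\C^2$ in degree $0$. In Section \ref{s:exotic} we prove the following, which is \cite[Proposition 5.10 and Theorem 5.17]{AN}.

\begin{theorem*}
Let $m,n\ge0$.
\begin{enumerate}
\item The $\binom{m+2n}{n}$ objects $\Psi_\alpha$, $\alpha\in\Cross(m,n)$, form a complete list of pairwise non-isomorphic irreducible objects of $\D_n^0$.
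\item For $\alpha,\beta\in\Cross(m,n)$,
\[
\Ext^\bullet(\Psi_\alpha,\Psi_\beta)\simeq
\begin{cases}
\Lambda^{\otimes\omega(\check\alpha\circ\beta)}\otimes\Lambda_0^{\otimes\omega_0(\check\alpha\circ\beta)}[-n]&\text{if $\check\alpha\circ\beta$ is good,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem*}

We prove (2) first. It shows that the $\Psi_\alpha$ satisfy the conclusion of Schur's lemma. The action of a crossing on $\Psi_\alpha$ then shows both that these objects lie in the heart and that they generate $\D_n$. Part (1) is a formal consequence.

\subsection{Sources}
Apart from standard facts about coherent sheaves, we quote three results: the transversality of the slice, the braid group action, and the existence of the exotic $t$-structure. All three belong to the setting in which the theorem is stated.

The cup and cap functors, and the relations in Proposition \ref{p:rel}, come from \cite{CK,AN}. The $\mathbb P^1$-bundle of Lemma \ref{l:X} is that of \cite[\S2.1]{AN}, and our model of the slice is a form of the Mirkovi\'c--Vybornov isomorphism \cite{MV}. Computing $\Ext$ by adjunction and removal of cups also follows \cite{AN}. We reprove what we use from \cite{CK,AN}. The last step of the proof is Ringel's simplification lemma \cite{Rin}, used as in the theory of simple-minded collections \cite{KY}. What is different here is the construction of the $\Psi_\alpha$ from $R^N\simeq\id$, and the route from the $\Ext$ formula to the classification.

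\section{Two-block Springer fibres}\label{s:geom}

\subsection{The slice as a space of recurrences}
Consider sequences $(u_k,w_k)_{k\ge1}$ in $\C^2$, and let $z$ be the shift which deletes the first term. It is surjective, with kernel $\C^2$. Take a matrix of polynomials
\begin{equation}\label{e:M}
M(t)=\begin{pmatrix}t^{m+n}-a(t)&-b(t)\\-c(t)&t^n-d(t)\end{pmatrix},\qquad
\begin{aligned}&\deg a<m+n,\\ &\deg b,\ \deg c,\ \deg d<n.\end{aligned}
\end{equation}
The sequences killed by $M(z)$ are the solutions of a recurrence, and are freely determined by $(u_1,\dots,u_{m+n},w_1,\dots,w_n)\in\C^N$. In these coordinates the matrix of $z$ on $\ker M(z)$ is $z_n$, with the coefficients of $a,b$ added in row $m+n$ and those of $c,d$ added in row $N$. These matrices are exactly the points of the Mirkovi\'c--Vybornov slice. Hence
\[
U_n=\{(M,\ 0=V_0\subset\dots\subset V_N=\ker M(z))\mid \dim V_k=k,\ zV_k\subset V_{k-1}\},
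\]
and $\cB_{z_n}$ is the locus $M=\operatorname{diag}(t^{m+n},t^n)$. The flag determines $M$, so we denote a point simply by $V$. The descriptions of loci by flags in this paper hold over any commutative $\C$-algebra, so they are identities of schemes.

The slice has dimension $N+2n$ in $\mathfrak{gl}_N$ and is transverse to the adjoint orbits that it meets \cite[\S3]{MV}. Therefore $U_n$ is smooth of pure dimension $2n$. In particular $U_0$ is a point and $\D_0=D^b(\mathrm{Vect})$. As usual we identify $\D_n$ with the full subcategory of $D^b\mathrm{Coh}(U_n)$ of complexes whose cohomology is supported on $\cB_{z_n}$.

\subsection{The divisors $X_i$}
Let $\E_k$ be the line bundle $V_k/V_{k-1}$ on $U_n$. We omit the sign $\otimes$ after a line bundle, and use a prime for objects attached to $U_{n-1}$. For $1\le i<N$, the shift induces a map $s_i:\E_{i+1}\to\E_i$. Let $\iota_i:X_i\hookrightarrow U_n$ be its zero scheme.

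\begin{lemma}\label{l:X}
If $n=0$, then $X_i$ is empty. If $n\ge1$, the following hold.
\begin{enumerate}
\item There is a $\mathbb P^1$-bundle $p_i:X_i\to U_{n-1}$ with $p_i^{-1}(\cB_{z_{n-1}})=X_i\cap\cB_{z_n}$. Thus $X_i$ is a smooth divisor, and $\cO(X_i)\simeq\E_i\E_{i+1}^{-1}$.
\item On $X_i$ we have $\E_k\simeq p_i^*\E'_k$ for $k<i$, and $\E_k\simeq p_i^*\E'_{k-2}$ for $k>i+1$. The bundle $\E_i$ has degree $-1$ on the fibres, $\E_i\E_{i+1}$ is trivial, and the relative canonical bundle is $\E_i\E_{i+1}^{-1}$.
\item The maps $p_i$ and $p_{i+1}$ agree on $X_i\cap X_{i+1}$ and identify it with $U_{n-1}$.
\item For $j\ge i+2$ we have $X_i\cap X_j=p_j^{-1}(X'_i)=p_i^{-1}(X'_{j-2})$. This is empty if $n=1$, and otherwise $(p_j,p_i)$ identifies it with $X'_i\times_{U_{n-2}}X'_{j-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $z^{-1}V_{i-1}$ has dimension $i+1$, the locus $X_i$ is given by $V_{i+1}=z^{-1}V_{i-1}$. There $\ker z\subset\ker M(z)$, that is, $M(0)=0$. This is impossible for $n=0$. For $n\ge1$ it says that $M=tM'$, with $M'$ of the form \eqref{e:M} for $n-1$, and then $\ker M(z)=z^{-1}\ker M'(z)$. Define $V'=p_i(V)$ by
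\begin{equation}\label{e:p}
V_k=V'_k\quad(k\le i-1),\qquad V_{k+2}=z^{-1}V'_k\quad(k\ge i-1).
\end{equation}
Conversely, any $V'\in U_{n-1}$ and any $V_i$ between $V'_{i-1}$ and $z^{-1}V'_{i-1}$ give a point of $X_i$. So $X_i=\mathbb P(z^{-1}V'_{i-1}/V'_{i-1})$, with tautological bundle $\E_i$. This proves (1) and (2), once we note that $0\to\ker z\to V_{i+1}\to V_{i-1}\to0$ trivializes $\det(V_{i+1}/V_{i-1})$.

Inside $X_i$, the locus $X_{i+1}$ is the section $V_i=V'_i$, which gives (3). For $j\ge i+2$, the restriction of $s_i$ to $X_j$ is $p_j^*s'_i$, and the restriction of $s_j$ to $X_i$ is $p_i^*s'_{j-2}$. A point of $X_i\cap X_j$ therefore consists of a point of $U_{n-2}$ and two independent choices, those of $V_i$ and $V_j$. The map $p_j$ retains the first choice and $p_i$ the second. This gives (4).
\end{proof}

\subsection{The correspondences $Z_i$}
Let $Z_i\subset U_n\times U_n$ be the scheme of pairs $(V,\tV)$ with $V_k=\tV_k$ for all $k\ne i$. It contains the diagonal $\Delta$ and $Y_i=X_i\times_{U_{n-1}}X_i$.

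\begin{lemma}\label{l:Z}
The scheme $Z_i$ is the reduced union of $\Delta$ and $Y_i$, and there are exact sequences
\begin{gather}
0\to\widetilde\E_i\E_{i+1}^{-1}|_{Y_i}\to\cO_{Z_i}\to\cO_\Delta\to0,\label{e:Z}\\
0\to\widetilde\E_i\E_{i+1}^{-1}|_{Y_i}\to\cO_{Y_i}\to\cO_{\Delta\cap Y_i}\to0.\label{e:Y}
\end{gather}
\end{lemma}

\begin{proof}
The choices of $\tV_i$ form the $\mathbb P^1$-bundle $\mathbb P(V_{i+1}/V_{i-1})$ over $U_n$. In it, $\Delta$ is the zero scheme of the natural map $\delta:\widetilde\E_i\to\E_{i+1}$, and $Y_i$ is the zero scheme of $s_i$. The shift acts on $V_{i+1}/V_{i-1}$ through $s_i$. Hence each of the conditions $z\tV_i\subset V_{i-1}$ and $zV_{i+1}\subset\tV_i$ reads $s_i\delta=0$. So $Z_i$ is the divisor $\Delta+Y_i$, and both sequences follow.
\end{proof}

\section{Affine matchings}\label{s:match}

\begin{definition}
A \emph{diagram} is a finite family of disjoint arcs and loops in an annulus. The ends of the arcs are $N$ outer points, labelled cyclically by $1,\dots,N$, and $m$ inner points. Diagrams are taken up to isotopies in which the inner points may slide. A diagram is \emph{bad} if some arc has both ends on the inner circle, and \emph{good} otherwise. A \emph{matching} is a good diagram without loops, and $\Cross(m,n)$ is the set of matchings. For a diagram $D$ put
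\[
\langle D\rangle=\Lambda^{\otimes\omega(D)}\otimes\Lambda_0^{\otimes\omega_0(D)}\ \text{ if $D$ is good},\qquad \langle D\rangle=0\ \text{ if $D$ is bad}.
\]
\end{definition}

A matching has $n$ arcs with both ends on the outer circle, which we call cups. Each cup cuts off a disc, and so spans an interval of the outer circle. We say that there is a \emph{short cup at} $i\in\mathbb Z/N$ if the interval from $i$ to $i+1$ is spanned by a cup. For $n\ge1$ an innermost cup is short.

Recording the initial points of the $n$ intervals gives a bijection from $\Cross(m,n)$ to the $n$-element subsets of $\mathbb Z/N$. Indeed, for $n\ge1$ some point of the subset is followed by a point outside it. These two must be joined by a short cup, and we delete them and repeat. So $|\Cross(m,n)|=\binom Nn$.

We use three operations on diagrams. The rotation $\rho$ moves each outer point $k$ to $k-1$. For $1\le i<N$, the operation $g_i$ inserts a short cup at $i$, and $f_i$ joins the points $i$ and $i+1$ by a short cap. The matchings with a short cup at $i<N$ are the $g_i\alpha'$, for a unique $\alpha'\in\Cross(m,n-1)$. The operation $f_ig_i$ adds a contractible loop, and the following identities are evident isotopies, where $i+1<N$ and $j\ge i+2$:
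\begin{gather*}
\rho^N=1,\qquad \rho g_{i+1}=g_i\rho,\qquad \rho f_{i+1}=f_i\rho,\\
f_{i+1}g_i=f_ig_{i+1}=1,\qquad g_jg_i=g_ig_{j-2},\qquad f_ig_j=g_{j-2}f_i.
\end{gather*}
We will not need to know that any list of relations is complete.

\section{Functors associated to cups, caps and rotation}\label{s:fun}

\subsection{The functors}
All functors are derived, and a line bundle also stands for the functor of tensoring with it. We use the same letters for all values of $n$.

\begin{definition}
For $1\le i<N$ put
\begin{gather*}
H_i=\iota_{i*}p_i^*,\qquad G_i=\E_iH_i\simeq\E_{i+1}^{-1}H_i:\ \D_{n-1}\to\D_n,\\
F_i=p_{i*}\iota_i^*\E_{i+1}^{-1}:\ \D_n\to\D_{n-1}.
\end{gather*}
Let $T_i:\D_n\to\D_n$ be the Fourier--Mukai functor with kernel $\cO_{Z_i}$, from $V$ to $\tV$, and put
\[
R=\E_N^{-1}T_{N-1}\cdots T_1.
\]
For $n=0$ we have $T_i\simeq R\simeq\id$; for $N=0$ this is the definition of $R$.
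\end{definition}

Since $\iota_i^!\simeq\iota_i^*\E_i\E_{i+1}^{-1}[-1]$, the right adjoint of $G_i$ is $F_i[-1]$. The first term of \eqref{e:Z} is the kernel of $G_iF_i$, so for each $A\in\D_n$ there is a distinguished triangle
\begin{equation}\label{e:T}
G_iF_iA\to T_iA\to A.
\end{equation}
For a complex $B$ on the divisor $X_i$ there is the standard triangle $\cO(-X_i)B[1]\to\iota_i^*\iota_{i*}B\to B$; see \cite[Corollary 11.4]{Hu}. It yields the triangle
\begin{equation}\label{e:F}
p_{i*}(\E_i^{-1}B)[1]\to F_i\iota_{i*}B\to p_{i*}(\E_{i+1}^{-1}B).
\end{equation}

We recall the action that enters the definition of the exotic $t$-structure. By \cite[Theorem 1.6.1 and \S4]{BR} (see also \cite{Ri} and \cite[\S1.3]{BM}), the extended affine braid group $\Baff$ of $\mathfrak{sl}_N$ acts on $\D_n$, up to isomorphism of functors. The lifts of the finite simple reflections act by the $T_i$, and the weight lattice acts by the corresponding line bundles. In particular the defining relations of $\Baff$ give
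\begin{equation}\label{e:B}
T_i\E_iT_i\simeq\E_{i+1},\qquad T_i\E_k\simeq\E_kT_i\quad(k\ne i,i+1).
\end{equation}
The element $R$ is the standard generator of the group $\mathbb Z/N$ of elements of length zero in $\Baff$. Thus $R^N\simeq\id$, and the lifts of the simple affine reflections are the conjugates $R^kT_1R^{-k}$.

\subsection{Checking the relations}

\begin{proposition}\label{p:rel}
Whenever the indices are in range, we have:
\begin{enumerate}
\item $F_{i+1}G_i\simeq\id\simeq F_iG_{i+1}$;
\item $G_jG_i\simeq G_iG_{j-2}$ and $F_iG_j\simeq G_{j-2}F_i$ for $j\ge i+2$, where $F_iG_j=0$ on $\D_0$;
\item $T_jG_i\simeq G_iT_j$ for $j\le i-2$, and $T_jG_i\simeq G_iT_{j-2}$ for $j\ge i+2$;
\item $T_{i+1}T_iG_{i+1}\simeq G_i$;
\item $RG_{i+1}\simeq G_iR$ and $RF_{i+1}\simeq F_iR$, for $1\le i\le N-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of $H_i,G_i,F_i,T_i$ is given by a correspondence carrying a line bundle. By base change, a composite of two such functors is given by the fibre product with the product of the line bundles, provided the fibre product is Tor-independent. This holds below for one of two reasons. Either one of the two maps is a $\mathbb P^1$-bundle, or we are restricting $X_j$ or $Z_j$ to the divisor $X_i$, with $j\ne i$. In the second case $s_i$ is a non-zero-divisor: $X_j$ and $Z_j$ are reduced, and by Lemmas \ref{l:X}(3),(4) and \ref{l:Z} it vanishes on none of their components.

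(1) Both composites are given by $X_i\cap X_{i+1}\simeq U_{n-1}$. The line bundles are $\E_i\E_{i+2}^{-1}$ and $\E_{i+1}\E_{i+1}^{-1}$, and they are trivial by Lemma \ref{l:X}(2).

(2) By Lemma \ref{l:X}(4), both sides of each identity are given by $X_i\cap X_j$. The line bundle is $\E_i\E_j$ for the first identity and $\E_j\E_{i+1}^{-1}$ for the second.

(3) Let $j'$ be $j$ or $j-2$, as in the statement. The left side is given by the pairs $(V,\tV)\in Z_j$ with $V\in X_i$. Since $j\notin\{i-1,i,i+1\}$, the last condition is equivalent to $\tV\in X_i$, and $\E_i=\widetilde\E_i$. By \eqref{e:p}, the map $(V,\tV)\mapsto(p_iV,\tV)$ identifies this scheme with $Z'_{j'}\times_{U_{n-1}}X_i$, which gives the right side.

(4) We claim that $T_{i+1}H_i$ and $T_iH_{i+1}$ are both given by
\[
W=\{(V',\tV)\in U_{n-1}\times U_n\mid \tV_k=V'_k\ (k<i),\ \ \tV_{k+2}=z^{-1}V'_k\ (k\ge i)\}.
\]
They are given by the pairs $(V,\tV)$ in $X_i\times_{U_n}Z_{i+1}$ and in $X_{i+1}\times_{U_n}Z_i$ respectively, and both schemes map to $W$ by \eqref{e:p}. The inverse maps recover $V$ from $\tV$: in the first case replace $\tV_{i+1}$ by $z^{-1}V'_{i-1}$, and in the second replace $\tV_i$ by $V'_i$. This does give points of $X_i$ and $X_{i+1}$, because on $W$ we have
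\[
V'_{i-1}\subset\tV_i\subset z^{-1}V'_{i-1},\qquad V'_i\subset\tV_{i+1}\subset z^{-1}V'_i.
\]
The claim follows, and with \eqref{e:B} it gives
\[
T_{i+1}T_iG_{i+1}\simeq T_{i+1}\E_{i+2}^{-1}T_iH_{i+1}\simeq T_{i+1}\E_{i+2}^{-1}T_{i+1}H_i\simeq\E_{i+1}^{-1}H_i\simeq G_i.
\]

(5) Using (3), (4) and Lemma \ref{l:X}(2),
\begin{align*}
RG_{i+1}&\simeq\E_N^{-1}(T_{N-1}\cdots T_{i+2})(T_{i+1}T_iG_{i+1})(T_{i-1}\cdots T_1)\\
&\simeq\E_N^{-1}G_i(T_{N-3}\cdots T_i)(T_{i-1}\cdots T_1)\simeq G_iR.
\end{align*}
Taking right adjoints gives the second identity.
\end{proof}

Call an object $A$ \emph{even} if $\End A=\C$ and $\Ext^k(A,A)=0$ whenever $k$ is odd or negative.

\begin{lemma}\label{l:even}
If $A\in\D_{n-1}$ is even, then $F_iG_iA\simeq\Lambda\otimes A$, the object $G_iA$ is even, and $T_iG_iA\simeq G_iA[1]$.
\end{lemma}

\begin{proof}
For $B=\E_ip_i^*A$, the triangle \eqref{e:F} reads $A[1]\to F_iG_iA\to A[-1]$. It splits because $\Ext^3(A,A)=0$. Put $L=G_iA$. By adjunction $\Ext^\bullet(L,L)\simeq\Ext^\bullet(A,A\oplus A[-2])$, so $L$ is even.

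By \eqref{e:T}, $T_iL[1]$ is the cone of a map $(u,c):L\to L[2]\oplus L$, where $c\in\C$. If $c=0$, this cone is $\operatorname{Cone}(u)\oplus L$, and $\operatorname{Cone}(u)\ne0$ since $L\not\simeq L[2]$. That contradicts $\End(T_iL)=\End L=\C$. So $c\ne0$, and the cone is $L[2]$.
\end{proof}

\subsection{Objects indexed by matchings}

\begin{proposition}\label{p:obj}
There are objects $\Psi_\alpha\in\D_n$, for $n\ge0$ and $\alpha\in\Cross(m,n)$, unique up to isomorphism, such that $\Psi_\alpha=\C$ for $n=0$ and
\[
G_i\Psi_\alpha\simeq\Psi_{g_i\alpha},\qquad R\Psi_\alpha\simeq\Psi_{\rho\alpha}.
\]
They are even.
\end{proposition}

\begin{proof}
Every matching arises from the one with $n=0$ by cups and rotations. This gives uniqueness and, by Lemma \ref{l:even}, evenness.

We construct the objects by induction on $n$. If $\alpha$ has a short cup at $i$, write $\rho^{i-1}\alpha=g_1\alpha'$ and put
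\[
\Psi_{\alpha,i}=R^{1-i}G_1\Psi_{\alpha'}.
\]
Since $R^N\simeq\id$, this depends only on $i$ modulo $N$. By construction $R\Psi_{\alpha,i}\simeq\Psi_{\rho\alpha,i-1}$. If $\alpha=g_i\beta$ with $1\le i<N$, then $\alpha'=\rho^{i-1}\beta$, and Proposition \ref{p:rel}(5) gives
\[
\Psi_{\alpha,i}\simeq R^{1-i}G_1R^{i-1}\Psi_\beta\simeq G_i\Psi_\beta.
\]
It remains to compare two different short cups of $\alpha$. After a rotation they are at $1$ and at $j$, with $3\le j<N$. Then $\alpha=g_1g_{j-2}\gamma=g_jg_1\gamma$ for some $\gamma$, and Proposition \ref{p:rel}(2) gives $\Psi_{\alpha,1}\simeq G_1G_{j-2}\Psi_\gamma\simeq G_jG_1\Psi_\gamma\simeq\Psi_{\alpha,j}$.
\end{proof}

\begin{remark}
These are the objects $\Psi_\alpha$ of \cite{AN}. There a cup acts by the same functor $G_i$, and the rotation acts by $\E_N^{-1}$ times the product of the inverse spherical twists of $G_{N-1},\dots,G_1$. These inverse twists are the braid generators $T_i$ by \cite[Remark 1.6.2]{BR}, so the rotation acts by $R$.
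\end{remark}

For a good diagram $D$ put $\Psi_D=\langle D\rangle\otimes\Psi_{\overline D}$, where $\overline D$ is $D$ with its loops erased. For a bad diagram put $\Psi_D=0$. The two rules of Proposition \ref{p:obj} then hold for all diagrams.

\begin{proposition}\label{p:cap}
For $n\ge1$, $1\le i<N$ and every diagram $D$, we have $F_i\Psi_D\simeq\Psi_{f_iD}$.
\end{proposition}

\begin{proof}
We may assume that $D$ is a matching $\beta$, and we use induction on $n$. By Proposition \ref{p:rel}(5), the statements for $(i+1,\beta)$ and $(i,\rho\beta)$ are equivalent, so we may take $i=1$. Let $\beta$ have a short cup at $j$, where $1\le j\le N$.

Suppose $j<N$, so that $\beta=g_j\beta'$. For $j=1$ apply Lemma \ref{l:even}. For $j=2$ apply Proposition \ref{p:rel}(1). For $j\ge3$ apply Proposition \ref{p:rel}(2) and the induction hypothesis; if $n=1$, then $f_1\beta$ is bad and both sides vanish.

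Suppose $j=N\ge3$. We pass to the equivalent statement for $(2,\rho^{-1}\beta)$. Since $\rho^{-1}\beta$ has a short cup at $1$, Proposition \ref{p:rel}(1) applies again.

There remains the case $j=N=2$, where $m=0$ and $f_1\beta$ is one non-contractible loop. Here $X_1=\mathbb P^1$, with $\E_1=\cO(-1)$ and $\E_2=\cO(1)$ on it. By Lemma \ref{l:even},
\[
\Psi_\beta\simeq\E_2^{-1}T_1G_1\C\simeq\iota_{1*}\cO(-2)[1].
\]
Since $\cO(-1)$ has no cohomology, \eqref{e:F} gives $F_1\Psi_\beta\simeq\RG(\mathbb P^1,\cO(-3))[1]\simeq\Lambda_0$.
\end{proof}

\section{The exotic $t$-structure on $\D_n$}\label{s:exotic}

Let $\Baff^+$ be the monoid generated by the lifts of the simple affine reflections. By \cite[\S1.5]{BM}, the following subcategories form a $t$-structure on $\D_n$, the exotic one:
\begin{align*}
\D_n^{\le0}&=\{A\mid \RG(bA)\in D^{\le0}(\mathrm{Vect})\text{ for all }b\in\Baff^+\},\\
\D_n^{\ge0}&=\{A\mid \RG(b^{-1}A)\in D^{\ge0}(\mathrm{Vect})\text{ for all }b\in\Baff^+\}.
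\end{align*}

\subsection{The $\Ext$ space}
Part (2) of the Theorem is the case $D=\beta$ of the next statement.

\begin{theorem}\label{t:ext}
For every matching $\alpha$ and every diagram $D$ with $N$ outer points,
\[
\Ext^\bullet(\Psi_\alpha,\Psi_D)\simeq\langle\check\alpha\circ D\rangle[-n].
\]
\end{theorem}

\begin{proof}
For $n=0$ this is the definition of $\Psi_D$. Let $n\ge1$. Rotating $\alpha$ and $D$ together changes neither side, so we may assume $\alpha=g_1\alpha'$. Then $\check\alpha\circ D=\check\alpha'\circ f_1D$, while adjunction and Proposition \ref{p:cap} give
\[
\Ext^\bullet(\Psi_\alpha,\Psi_D)\simeq\Ext^\bullet(\Psi_{\alpha'},\Psi_{f_1D})[-1].
\]
The result follows by induction.
\end{proof}

\begin{corollary}\label{c:schur}
We have $\End\Psi_\alpha=\C$, and $\Hom(\Psi_\alpha,\Psi_\beta)=0$ for $\alpha\ne\beta$.
\end{corollary}

\begin{proof}
The first claim is part of evenness. By Theorem \ref{t:ext}, a nonzero $\Hom$ requires at least $n$ contractible loops in $\check\alpha\circ\beta$. Every loop contains a cup of $\alpha$ and a cup of $\beta$, and each matching has only $n$ cups. So each loop consists of one cup from each. As the loop is contractible, these two cups span the same interval. Hence $\alpha=\beta$.
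\end{proof}

\subsection{The objects $\Psi_\alpha$ lie in the heart}

\begin{proposition}\label{p:heart}
Each $\Psi_\alpha$ lies in $\D_n^0$.
\end{proposition}

The proof rests on two lemmas. Let $\mathcal C^{\le0}$ be the closure under extensions of the objects $\Psi_\alpha[k]$ with $k\ge0$. Define $\mathcal C^{\ge0}$ in the same way with $k\le0$. Both classes are preserved by $R^{\pm1}$.

\begin{lemma}\label{l:pos}
The functor $T_i$ preserves $\mathcal C^{\le0}$, and $T_i^{-1}$ preserves $\mathcal C^{\ge0}$.
\end{lemma}

\begin{proof}
It suffices to consider the objects $\Psi_\alpha$. If $\alpha$ has a short cup at $i$, then $T_i^{\pm1}\Psi_\alpha\simeq\Psi_\alpha[\pm1]$ by Lemma \ref{l:even}.

Otherwise $g_if_i\alpha$ has no contractible loop. So $E=G_iF_i\Psi_\alpha\simeq\Psi_{g_if_i\alpha}$ is zero or a sum of unshifted copies of some $\Psi_\gamma$, where $\gamma$ has a short cup at $i$. In particular $T_i^{-1}E\simeq E[-1]$. The triangle \eqref{e:T} and its image under $T_i^{-1}$ now give triangles
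\[
E\to T_i\Psi_\alpha\to\Psi_\alpha,\qquad \Psi_\alpha\to T_i^{-1}\Psi_\alpha\to E.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:gamma}
The complex $\RG(\Psi_\alpha)$ is either $0$ or $\C$ in degree $0$.
\end{lemma}

\begin{proof}
This is clear for $n=0$, so let $n\ge1$. Since $p_{i*}\E_i=0$, we have $\RG\circ G_i=0$. This settles the case of a short cup at some $i<N$. By \eqref{e:T}, it also shows that $T_i$ and $T_i^{-1}$ do not change $\RG$.

In the remaining case $\alpha=\rho g_1\alpha'$. By \eqref{e:B} we have $R\simeq T_{N-1}^{-1}\cdots T_1^{-1}\E_1^{-1}$. Therefore
\[
\RG(\Psi_\alpha)\simeq\RG(\E_1^{-1}G_1\Psi_{\alpha'})\simeq\RG(X_1,p_1^*\Psi_{\alpha'})\simeq\RG(\Psi_{\alpha'}),
\]
and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:heart}]
Any $b\in\Baff^+$ is a product of elements $R^kT_1R^{-k}$. By Lemma \ref{l:pos}, $b\Psi_\alpha\in\mathcal C^{\le0}$ and $b^{-1}\Psi_\alpha\in\mathcal C^{\ge0}$. By Lemma \ref{l:gamma}, $\RG$ sends these classes to $D^{\le0}(\mathrm{Vect})$ and $D^{\ge0}(\mathrm{Vect})$ respectively.
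\end{proof}

\subsection{Irreducible objects in the heart}

\begin{proposition}\label{p:gen}
The objects $\Psi_\alpha$ generate $\D_n$ as a triangulated category.
\end{proposition}

\begin{proof}
This is clear for $n=0$. Let $n\ge1$, and let $\mathcal C$ be the triangulated subcategory that they generate. It is preserved by $R^{\pm1}$, and by $T_i^{\pm1}$ because of Lemma \ref{l:pos}. By the definition of $R$ and \eqref{e:B}, it is then preserved by all $\E_k^{\pm1}$. By induction $\mathcal C$ contains $G_i\D_{n-1}$, and so it also contains $H_i\D_{n-1}=\E_i^{-1}G_i\D_{n-1}$.

Let $B$ be a coherent sheaf on $X_i$ supported on $\cB_{z_n}$. The resolution \eqref{e:Y} of the relative diagonal gives a triangle
\[
G_i\,p_{i*}(\E_{i+1}^{-1}B)\to H_i\,p_{i*}B\to\iota_{i*}B,
\]
so $\iota_{i*}B\in\mathcal C$.

At a point outside every $X_i$, all the maps $s_i$ are nonzero, so $z^{N-1}\ne0$ on $V_N$. But $z_n^{N-1}=0$ for $n\ge1$. Hence $\cB_{z_n}\subset\bigcup_iX_i$, and any coherent sheaf supported on $\cB_{z_n}$ is killed by a power of the product of the ideals of the $X_i$. Such a sheaf has a finite filtration whose subquotients are of the form $\iota_{i*}B$. It therefore lies in $\mathcal C$, and these sheaves generate $\D_n$.
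\end{proof}

\begin{proof}[Proof of part (1) of the Theorem]
The $\Psi_\alpha$ lie in $\D_n^0$ by Proposition \ref{p:heart}. By Corollary \ref{c:schur} they are pairwise non-isomorphic, and every nonzero map between them is invertible. Let $\mathcal W\subset\D_n^0$ consist of the objects having a finite filtration with subquotients among the $\Psi_\alpha$. It is closed under extensions. Following \cite{Rin}, we check that it is closed under kernels and cokernels.

First, a nonzero map $\phi:\Psi_\alpha\to B$ with $B\in\mathcal W$ is injective, with cokernel in $\mathcal W$. To see this, let $0\to B'\to B\to\Psi_\beta\to0$ be the last step of a filtration. If the composite $\Psi_\alpha\to\Psi_\beta$ is nonzero, it is invertible, so $\phi$ splits with cokernel $B'$. Otherwise $\phi$ lands in $B'$, and we use induction on the length of the filtration.

Now let $\phi:A\to B$ be any map in $\mathcal W$, and let $\Psi_\alpha\subset A$ be the first step of a filtration. If $\phi$ kills $\Psi_\alpha$, pass to the map $A/\Psi_\alpha\to B$. The cokernel is unchanged, and the old kernel is an extension of the new one by $\Psi_\alpha$. Otherwise pass to $A/\Psi_\alpha\to B/\phi(\Psi_\alpha)$. By the previous paragraph this is a map in $\mathcal W$ with the same kernel and cokernel. Induction on the length of the filtration of $A$ completes the check.

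By the long exact sequence, the objects of $\D_n$ whose exotic cohomology objects all lie in $\mathcal W$ form a triangulated subcategory. It contains the $\Psi_\alpha$, so it is all of $\D_n$ by Proposition \ref{p:gen}. Thus $\mathcal W=\D_n^0$.

In particular, every nonzero object of the heart contains some $\Psi_\alpha$. So every irreducible object is one of them. Finally, a nonzero subobject of $\Psi_\beta$ contains some $\Psi_\alpha$, and the inclusion $\Psi_\alpha\to\Psi_\beta$ is invertible. So $\Psi_\beta$ is irreducible.
\end{proof}

\section{Further remarks}

The facts that precede the classification in \cite{AN} now follow from it. The proof above shows that the exotic $t$-structure is bounded and that its heart has finite length. Hence the Grothendieck group of $\D_n$ is free of rank $\binom{m+2n}{n}$. Since $G_i\Psi_\alpha\simeq\Psi_{g_i\alpha}$, the cup functors are $t$-exact and preserve irreducibility.

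We have not reproved the invariance of the functors of \cite{AN} under all isotopies of framed affine tangles, which the Theorem does not require. Nor do we address the conjecture in \cite{AN} on the multiplication in the $\Ext$ algebra.

\end{document}
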